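# The moving-frame theorem and the Cyclic Lemma for sandpiles on $K_{m,n}$, by division with remainder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aval, D'Adderio, Dukes and Le Borgne showed that their sandpile operators $\varphi$ and $\psi$ act on $K_{m,n}$ by moving a frame between consecutive "stable intersections" of two periodic lattice paths. They also proved a Cyclic Lemma for these paths. We derive both results from one short lemma: if the sink is allowed to topple, then a toppling vector leading from one stable configuration to another is determined by a single integer, and that integer is arbitrary. The proof is self-contained.

## 1. Known results and what is new

Dukes and Le Borgne [5] identified the sorted recurrent configurations on $K_{m,n}$ with parallelogram polyominoes. Aval, D'Adderio, Dukes and Le Borgne [1] extended this picture to all stable configurations. Their main results are the moving-frame theorem [1, Theorems 5.11 and 5.13] and the Cyclic Lemma [1, Lemma 3.1]. The latter generalizes the cycle lemma of Dvoretzky and Motzkin [6]. As noted in [1], its partition goes back to Chottin [2].

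The proof in [1] has four stages.

1. The Cyclic Lemma is proved on paths, by checking the axioms of an equivalence relation and using two statistics, pos and cumuledpos.
2. The sets toppled by $\varphi$ are analysed. This gives an algorithm built from two topple-and-sort operators on configurations of "compact range" (4.1–4.4 and Algorithm 1).
3. The algorithm is simulated by a frame that moves in unit steps through unstable configurations (Lemmas 5.5–5.10).
4. The result is transferred from $\varphi$ to $\psi$ by complementation and path reversal (Proposition 2.12 and Lemma 5.14).

I know of no other proof of the moving-frame theorem. D'Adderio and Le Borgne [3] use it and refer to [1] for the proof. Derycke, Dukes and Le Borgne [4] prove an analogous cycle lemma for complete split graphs, again using sorted compact configurations.

**What is new.** We solve the stability inequalities directly. The solution shows that the coordinates of a stable intersection count the topplings on the two sides of the graph, and that pos counts the topplings of the sink. Stages 2–4 are then unnecessary. There is no algorithm, no compact range, no auxiliary operator and no reversal, and one argument treats both $\varphi$ and $\psi$. In the Cyclic Lemma the partition property becomes automatic and cumuledpos is not needed.

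Section 3 is the whole proof. Sections 4 and 5 give by-products: a closed form for unsorted configurations, and an extension of the chain structure to all complete multipartite graphs.

**Borrowed ideas.** From [1] I keep the use of the periodicity of pos to count the intersections and to select the polyomino. I also keep the use of grain counts to tell configurations apart [1, Proposition 5.12]. Shifting heights modulo the degree is in the spirit of Pollak's argument for parking functions (see [7]).

## 2. Definitions and statement

### Sandpiles

Take a connected simple graph with vertex set $V$ and a distinguished vertex, the *sink*. A *configuration* $c$ assigns an integer to each non-sink vertex. It is *stable* if $0\le c(v)<\deg v$ at each such vertex. For $w\colon V\to\mathbb Z$, define the configuration $\Delta w$ by
$$(\Delta w)(v)=\deg(v)\,w(v)-\sum_{v'\sim v}w(v').$$
Write $\Delta_A=\Delta\mathbf 1_A$, so that $c-\Delta_A$ is the result of toppling each vertex of $A$ once. The constant function $\mathbf 1$ satisfies $\Delta\mathbf 1=0$. The *class* of $c$ is the set of all $c+\Delta w$.

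For stable $c$, put $\psi(c)=c+\Delta_A$, where $A$ is a smallest non-empty set of non-sink vertices for which $c+\Delta_A$ is stable. Ties are broken lexicographically, and $\psi(c)=c$ if there is no such set. Define $\varphi$ in the same way with $c-\Delta_A$.

Let $m,n\ge1$. The graph $K_{m,n}$ has vertices $u_1,\dots,u_n$ of degree $m$ and $v_1,\dots,v_m$ of degree $n$. The sink is $v_m$. We write
$$c=(a;b)=(a_1,\dots,a_n;\,b_1,\dots,b_{m-1}).$$
The configuration $\operatorname{sort}c$ is obtained by putting each of $a$ and $b$ in weakly increasing order. Two configurations are *equivalent* if they lie in the same class after permuting entries within $a$ and within $b$. This is an equivalence relation, because these permutations are graph automorphisms fixing the sink.

### Paths

A *pair* $(R,L)$ consists of two words in the steps $E=(1,0)$ and $N=(0,1)$:

- $R$ begins with $N$, and has $m-1$ letters $E$ and $n$ letters $N$;
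- $L$ begins with $E$, and has $m$ letters $E$ and $n$ letters $N$.

In [1] these words are $Nu''$ and $E\ell'$. The pair is a *polyomino* if the paths $RE$ and $L$ from $(0,0)$ to $(m,n)$ meet only at their endpoints.

The *configuration of the pair* is $(a;b)$, where $a_i+1$ is the abscissa of the $i$-th north step of $L$, and $b_j+1$ is the height of the $j$-th east step of $R$. A path is determined by these positions, so pairs correspond bijectively to sorted stable configurations.

Start $R$ and $L$ at the origin and repeat them in both directions. This gives a bi-infinite *red* path and a bi-infinite *green* path, respectively. A *stable intersection* is a point $z$ at which both a red north step and a green east step start. The origin is one.

Reading one period of each path from $z$ gives the *pair read at $z$*. Its configuration is denoted $\operatorname{Gauge}(z)$; this is the frame measurement of [1]. Its bi-infinite paths are the original ones translated by $-z$. So any stable intersection may be taken as the origin.

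**Theorem 1** ([1]). *Let $(R,L)$ be a pair with configuration $c$.*

**(a)** *There are exactly $m$ stable intersections $z_1,\dots,z_m$, listed from left to right. The configurations $\operatorname{Gauge}(z_k)$ are distinct, and they are exactly the sorted stable configurations equivalent to $c$.*

**(b) Moving frame.** *Put $z_0=z_1$ and $z_{m+1}=z_m$. For $1\le k\le m$,*
$$\operatorname{sort}\varphi(\operatorname{Gauge}(z_k))=\operatorname{Gauge}(z_{k-1}),\qquad \operatorname{sort}\psi(\operatorname{Gauge}(z_k))=\operatorname{Gauge}(z_{k+1}).$$

**(c) Cyclic Lemma.** *Let $\pi(R,L)$ be the set of pairs read at the stable intersections. The sets $\pi(R,L)$ partition the set of all pairs. Each has $m$ elements, of which exactly one is a polyomino, namely the pair read at $z_m$.*

In [1] the sorting in (b) is implicit, and $z_k$ is called $z^{(m-k)}$.

## 3. Proof of Theorem 1

For $c=(a;b)$ and integers $x,y$, put
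$$F(x)=\sum_{i=1}^{n}\Big\lceil\frac{x-a_i}{m}\Big\rceil,\qquad G(y)=\sum_{j=1}^{m-1}\Big\lceil\frac{y-b_j}{n}\Big\rceil,\qquad p(x)=x-G(F(x)).$$

**Lemma.** *For each $x\in\mathbb Z$ there is exactly one $w\colon V\to\mathbb Z$ such that $\sum_{j=1}^m w(v_j)=x$ and $c+\Delta w$ is stable. It is the function $w_x$ given by*
$$w_x(u_i)=\Big\lceil\frac{x-a_i}{m}\Big\rceil,\qquad w_x(v_j)=\Big\lceil\frac{F(x)-b_j}{n}\Big\rceil\quad(j<m),\qquad w_x(v_m)=p(x).$$

*Proof.* Let $y=\sum_i w(u_i)$. The entries of $c+\Delta w$ are
$$a_i-x+m\,w(u_i)\qquad\text{and}\qquad b_j-y+n\,w(v_j)\quad(j<m).\tag{1}$$
The first lies in $[0,m)$ exactly when $w(u_i)$ has the stated value. These values give $y=F(x)$. The second then lies in $[0,n)$ exactly when $w(v_j)$ has the stated value. These values add up to $G(F(x))$, so $\sum_{j=1}^m w(v_j)=x$ exactly when $w(v_m)=p(x)$. ∎

By uniqueness and $\Delta\mathbf 1=0$,
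$$w_0=0,\quad w_{x+m}=w_x+\mathbf 1,\qquad\text{and in particular}\qquad p(0)=0,\quad p(x+m)=p(x)+1.\tag{2}$$
Since ceilings are monotone,
$$w_x\text{ is weakly increasing in }x\text{ off the sink},\qquad p(x+1)\le p(x)+1.\tag{3}$$
By (1), the stable configuration $c_x=c+\Delta w_x$ is given entrywise by
$$c_x=\big((a-x)\bmod m\,;\ (b-F(x))\bmod n\big).\tag{4}$$

### Reading the lemma on the paths

The green north steps have abscissae $a_i+1+qm$, with one step for each $i$ and each $q\in\mathbb Z$. So $F(x)-F(x-1)$ is the number of green north steps at abscissa $x$. Since $F(0)=0$, the green east steps start at the points $(x,F(x))$. In the same way, the red north steps start at the points $(G(y),y)$. Therefore
$$\text{the stable intersections are the points }(x,F(x))\text{ with }p(x)=0.\tag{5}$$

Let $(x,y)$ be such a point. The green period read there contains one translate of each north step of $L$, and the red period contains one translate of each east step of $R$. So, up to order, the entries of $\operatorname{Gauge}(x,y)$ are congruent to the $a_i-x$ modulo $m$ and to the $b_j-y$ modulo $n$. Since $\operatorname{Gauge}(x,y)$ is sorted and stable, (4) gives
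$$\operatorname{Gauge}(x,y)=\operatorname{sort}c_x.\tag{6}$$

### Proof of (a)

By (2), $p$ has exactly one zero in each residue class modulo $m$. So there are $m$ stable intersections.

Every member of the class of $c$ can be written as $c+\Delta w$ with $w(v_m)=0$, by subtracting a constant from $w$. By the lemma, the stable members are the $c_x$ with $p(x)=0$. By (6), sorting them gives the configurations $\operatorname{Gauge}(z_k)$.

At a stable intersection $(x,y)$, summing (1) shows that passing from $c$ to $c_x$ changes $\sum a_i$ by $my-nx$ and changes $\sum b_j$ by $nx-(m-1)y$. These two numbers determine $y$, which is their sum, and then $x$. So the $m$ sorted configurations are distinct. ∎

### Proof of (b)

We first note that
$$p\text{ has a positive zero}\iff p(r)\le0\text{ for some }0<r<m\iff p\text{ has a zero in }(0,m).\tag{7}$$
The first condition gives the second on reducing the zero modulo $m$ and using (2). The second gives the third because $p(m)=1$ and $p$ rises by at most $1$ at each step. The third trivially gives the first. Any stable intersection can be taken as the origin, so (7) shows that consecutive zeros of $p$ differ by less than $m$.

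Now take $z_k$ as the origin, so that $\operatorname{Gauge}(z_k)=c$. Let $\varepsilon=1$ for $\psi$ and $\varepsilon=-1$ for $\varphi$. Call a non-empty set $A$ of non-sink vertices *admissible* if $c+\varepsilon\Delta_A$ is stable. By the lemma, an admissible set satisfies $\varepsilon\mathbf 1_A=w_x$ for some zero $x$ of $p$. Here $\varepsilon x=|A\cap\{v_1,\dots,v_m\}|$, and $x\neq0$ because $w_0=0$. Thus $x$ has sign $\varepsilon$.

If $p$ has no zero of sign $\varepsilon$, then no set is admissible and the operator fixes $c$, as claimed.

Otherwise let $t$ be the zero of sign $\varepsilon$ nearest to $0$. It is the abscissa of $z_{k+\varepsilon}$, and $|t|<m$. Off the sink, $w_t$ lies between $w_0=0$ and $w_{\varepsilon m}=\varepsilon\mathbf 1$, by (3). At the sink it vanishes. Hence $w_t=\varepsilon\mathbf 1_B$ for a set $B$ of non-sink vertices. Since $t\ne0$, this set is non-empty, so it is admissible. By (3) again, $B$ is contained in every admissible set. The operator therefore sends $c$ to $c_t$, and $\operatorname{sort}c_t=\operatorname{Gauge}(z_{k+\varepsilon})$ by (6). ∎

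### Proof of (c)

Identify pairs with sorted stable configurations. By (a), the sets $\pi(R,L)$ are the equivalence classes of these configurations, and each has $m$ elements.

The path $RE$ starts above $L$, and on the lines $x=0$ and $x=m$ the two paths share only their endpoints. So $(R,L)$ is a polyomino exactly when, on each line $x=r$ with $0<r<m$, the highest green point $(r,F(r))$ lies strictly below the red path. This says that the red path leaves height $F(r)$ before it reaches that line. In other words $G(F(r))<r$, or $p(r)>0$.

By (7), the pair read at the origin is therefore a polyomino exactly when the origin is the rightmost stable intersection. Taking each $z_k$ as the origin in turn completes the proof. ∎

## 4. Consequences

**The example of [1].** Let $m=4$, $n=6$ and $c=(0,0,0,2,3,3;\,0,2,3)$. At $x=0,1,2,3$ we have $F=0,3,3,4$ and $p=0,-1,0,0$. So the zeros of $p$ are $0,2,3,5$, and (4) gives the following table.

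| $z_k$ | $\operatorname{Gauge}(z_k)$ |
|---|---|
| $(0,0)$ | $(0,0,0,2,3,3;\,0,2,3)$ |
| $(2,3)$ | $(0,1,1,2,2,2;\,0,3,5)$ |
| $(3,4)$ | $(0,0,1,1,1,3;\,2,4,5)$ |
| $(5,9)$ | $(1,2,2,3,3,3;\,0,3,5)$ |

**Enumeration.** By (c), the number of $m\times n$ parallelogram polyominoes is
$$\frac1m\binom{m+n-2}{m-1}\binom{m+n-1}{m-1}.$$

**Unsorted configurations.** The lemma does not use that $c$ is sorted, and $c_{x+m}=c_x$ by (2). So the stable members of the class of any stable $c$ are the $m$ configurations $c_0,\dots,c_{m-1}$ in (4). They form an orbit of a free action of $\mathbb Z/m\mathbb Z$. The generator subtracts $1$ from every $a_i$ modulo $m$, and subtracts from every $b_j$, modulo $n$, the number of $a_i$ that were $0$.

**The two ends.** Call a non-sink vertex *overfull* if its height is at least its degree. A stable $c$ is *parking* if no non-empty set $A$ of non-sink vertices has $c-\Delta_A\ge0$. It is *recurrent* if, after the sink topples, all other vertices can topple once each in some order, each being overfull at its turn.

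On any graph, these are the fixed points of $\varphi$ and of $\psi$, respectively [1, Theorems 2.4 and 2.6]. Theorem 1 does not depend on this fact. For completeness we recall the argument, whose second half is Dhar's burning test [8]. It rests on the observation that, for any set $S$, no vertex of $S$ is overfull in $c-\Delta_S$.

- A parking configuration is clearly fixed by $\varphi$. If $c$ is not parking, choose a maximal non-empty set $A$ of non-sink vertices with $c-\Delta_A\ge0$. An overfull vertex could be added to $A$, so $c-\Delta_A$ is stable and $\varphi$ moves $c$.
- Topple the sink, and then topple overfull vertices for as long as possible. No vertex topples twice, so we reach a stable configuration $c-\Delta_S=c+\Delta_{V\setminus S}$. If $\psi$ fixes $c$, then $S=V$ and $c$ is recurrent. Conversely, let $c$ be recurrent and let $A$ be a non-empty set of non-sink vertices. The first vertex of $A$ in the toppling order is overfull in $c-\Delta_{V\setminus A}=c+\Delta_A$. So $\psi$ fixes $c$.

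By (a) and (b), $\operatorname{Gauge}(z_1)$ is thus the unique sorted parking configuration equivalent to $c$, and $\operatorname{Gauge}(z_m)$ is the unique sorted recurrent one. With (c), this recovers the bijection of [5] and gives [1, Corollary 5.17].

**The grade.** The value $p(r)$ is $\operatorname{pos}(E_r)$ in the notation of [1]. For $0<r<m$, the zero of $p$ congruent to $r$ is $r-m\,p(r)$, which is negative exactly when $p(r)\ge1$. So $c$ is reached from the parking configuration by exactly
$$\#\{\,0<r<m:\ p(r)\ge1\,\}$$
applications of $\psi$. This gives [1, Corollary 5.15 and Proposition 5.18].

## 5. Complete multipartite graphs

On general graphs $\varphi$ and $\psi$ need not undo each other [1, Example 2.10]. On complete and complete bipartite graphs they do, away from their fixed points [1, Remark 2.9]. The following statement covers both families. I have not seen it in the literature.

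**Theorem 2.** *On a connected complete multipartite graph with any sink, the stable configurations of each class form a chain. The operator $\psi$ moves one step up and fixes the top, and $\varphi$ moves one step down and fixes the bottom.*

*Proof.* Suppose that $c$ and $c+\Delta w$ are stable, with $w=0$ at the sink. Let $P$ be a part, let $d$ be the degree of its vertices, and let $x$ be the sum of $w$ outside $P$. Stability gives $|d\,w(v)-x|<d$ for every non-sink $v\in P$. If $w$ is positive somewhere in $P$, this forces $x>0$, and then $w\ge0$ throughout $P$. Hence $\sum_V w>0$. Symmetrically, a negative value of $w$ forces $\sum_V w<0$. So $w\ge0$ or $w\le0$.

Since the graph is connected, a function $w$ vanishing at the sink is determined by $\Delta w$. Declaring $c\preceq c+\Delta w$ when $w\ge0$ therefore totally orders the stable configurations of a class. The operator $\psi$ cannot move down and $\varphi$ cannot move up, so they fix the top and the bottom, respectively.

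Let $c'=c+\Delta w$ be the successor of $c$, and let $M$ be the set where $w$ is maximal. This set avoids the sink. For $v\in M$ we have $\Delta_M(v)\le(\Delta w)(v)\le c'(v)$, so $c'-\Delta_M\ge0$. Thus $c'$ is not parking. By Section 4, $c'-\Delta_A$ is stable for some non-empty set $A$ of non-sink vertices.

Every such $A$ satisfies $c'-\Delta_A\preceq c$, that is, $w\le\mathbf 1_A$. Hence $w$ is the indicator function of the least such set, and $\varphi(c')=c$. Likewise, every non-empty set $A$ of non-sink vertices with $c+\Delta_A$ stable satisfies $w\le\mathbf 1_A$. So $\psi(c)=c'$. ∎
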